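\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\ab{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\db{{\mathbf d}}
\def\eb{{\mathbf e}}
\def\fb{{\mathbf f}}
\def\gb{{\mathbf g}}
\def\ub{{\mathbf u}}
\def\vb{{\mathbf v}}
\def\wb{{\mathbf w}}
\def\yb{{\mathbf y}}
\def\zb{{\mathbf z}}
\def\Ec{{\mathcal E}}
\def\Fc{{\mathcal F}}
\def\Lc{{\mathcal L}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}

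\begin{document}

\title{A classification of Castelnuovo polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice polytope is Castelnuovo if the sectional genus of its polarized toric variety attains Fujita's upper bound. Tsuchiya characterized these polytopes by the spanning property and a condition on the $h^*$-vector. In this paper we list them explicitly in every dimension, provided that the $h^*$-polynomial has degree at least three and is not of the form $1+ct+ct^2+t^3$. They form three families of projections of polytopes of degree at most one. As applications, we determine the $h^*$-vectors of Castelnuovo polytopes, prove a conjecture of Hamano, Sainose and Hibi, and show that every Castelnuovo polytope of degree other than two has a regular unimodular triangulation.
\end{abstract}

\maketitle

\section{Introduction}
Castelnuovo bounded the genus of a projective curve in terms of its degree and the dimension of its linear span. Fujita \cite[Theorem 16.3]{Fujita} extended this bound to the sectional genus of a complex polarized variety $(X,L)$ such that $|L|$ defines a morphism which is birational onto its image. The pairs attaining the bound, together with $(\PP^n,\Oc(1))$, are the \textit{Castelnuovo varieties}. A full-dimensional lattice polytope $\Pc\subset\RR^n$ determines a polarized toric variety, and $\Pc$ is said to be \textit{Castelnuovo} when this variety is.

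This property can be tested by counting lattice points. Write
\[
1+\sum_{r\geq1}|r\Pc\cap\ZZ^n|\,t^r=\frac{h^*(\Pc,t)}{(1-t)^{n+1}},\qquad h^*(\Pc,t)=\sum_{i=0}^n h_i^*t^i .
\]
The $h_i^*$ are nonnegative integers whose sum is the normalized volume $\Vol(\Pc)$. One has $h_1^*=|\Pc\cap\ZZ^n|-n-1$, and $h_n^*$ counts the interior lattice points. The degree of $h^*(\Pc,t)$ is called the \textit{degree} of $\Pc$ and is denoted by $\deg(\Pc)$. We call $\Pc$ \textit{spanning} if its lattice points affinely generate $\ZZ^n$, and \textit{IDP} if for all $r\geq 1$ each lattice point of $r\Pc$ is a sum of $r$ lattice points of $\Pc$. By \cite[Corollary 1.6]{HKN}, which extends Hibi's lower bound theorem \cite{Hibi}, a spanning polytope satisfies
\begin{equation}\label{eq:lbt}
h_1^*\leq h_j^*\qquad(2\leq j\leq\deg(\Pc)-1).
\end{equation}
Generalizing a theorem of Kawaguchi \cite{Kawaguchi} on polytopes with interior lattice points, Tsuchiya proved the following.

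\begin{Theorem}[{\cite[Theorems 1.5 and 4.1]{Tsuchiya}}]\label{thm:T}
A full-dimensional lattice polytope of degree $s\geq1$ is Castelnuovo if and only if it is spanning and its $h^*$-polynomial has the form
\begin{equation}\label{eq:form}
1+c(t+\cdots+t^{s-1})+kt^s\qquad\text{with }1\leq k\leq c.
\end{equation}
Moreover, Castelnuovo polytopes are IDP.
\end{Theorem}

Theorem \ref{thm:T} says neither which polytopes pass this test nor which polynomials \eqref{eq:form} occur. For polytopes with interior lattice points the second question was raised in \cite{SHEH}. Hamano, Sainose and Hibi \cite{HSH} constructed several families of examples and, as a first step toward a classification, proposed an analogue of Scott's inequality for polygons \cite{Scott}.

\begin{Conjecture}[{\cite[Conjecture 3.3]{HSH}}]\label{conj}
Let $n\geq3$ and $k\geq2$. There is an $n$-dimensional Castelnuovo polytope with $k$ interior and $b$ boundary lattice points if and only if $n+1\leq b\leq nk+2n+2$.
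\end{Conjecture}

The ``if'' part is \cite[Theorem 3.2]{HSH}. The upper bound on $b$ was left open for every $n\geq 3$.

In the present paper we replace the test of Theorem \ref{thm:T} by a list. Let $\Qc$ be a lattice polytope of dimension $n+1$, regarded as full-dimensional in its affine span, and let $\vb$ be a primitive lattice vector parallel to that span. Let $\pi$ be the projection along $\vb$. Then $\Qc/\vb:=\pi(\Qc)$ is an $n$-dimensional lattice polytope with respect to the quotient lattice. For a nonzero $\ab=(a_0,\ldots,a_n)\in\ZZ_{\geq0}^{n+1}$, the \textit{Lawrence prism} with heights $\ab$ is
\[
\Lc(\ab)=\{(x_1,x_2;\zb)\in\RR_{\geq0}^{2}\times\RR_{\geq0}^{n+1} : z_0+\cdots+z_n=1,\ x_1+x_2=\ab\cdot\zb\}.
\]
Let $\eb_0,\ldots,\eb_n$ be the unit vectors of $\RR^{n+1}$. For $U\subset\{0,\ldots,n\}$ put $\eb_U=\sum_{i\in U}\eb_i$ and $a_U=\sum_{i\in U}a_i$. We consider three types of pairs $(\Qc,\vb)$. In the last two, $U$ and $V$ are disjoint subsets of $\{0,\ldots,n\}$ of the same size.

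\begin{itemize}
\item[(I)] $\deg(\Qc)\leq1$, and $\langle\ub,\vb\rangle\leq1$ for every primitive inner facet normal $\ub$ of $\Qc$.
\item[(II)] $\Qc=\Lc(\ab)$ and $\vb=(p,-q;\eb_U-\eb_V)$, where $p,q\geq2$ and
\[p-a_U=q-a_V\leq1.\]
\item[(III)] $\Qc=\Lc(a_0,a_1,0,\ldots,0)$ and $\vb=(1,\varepsilon;2\eb_0-2\eb_1+\eb_U-\eb_V)$, where $\varepsilon=\pm1$, $a_1\geq1$, $a_0=a_1+(1+\varepsilon)/2$ and $0,1\notin U\cup V$.
\end{itemize}
The polytopes $\Qc$ allowed in (I) are known explicitly (Theorem \ref{thm:BN}). Our main theorem is the following.

\begin{Theorem}\label{main}
Let $\Pc\subset\RR^n$ be a full-dimensional lattice polytope with $\deg(\Pc)\geq3$ whose $h^*$-polynomial is not of the form $1+ct+ct^2+t^3$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\Pc$ is Castelnuovo;
\item[(ii)] $\Pc$ is IDP and $h_1^*=h_2^*$;
\item[(iii)] $\Pc$ is unimodularly equivalent to $\Qc/\vb$ for a pair $(\Qc,\vb)$ of type {\rm (I)}, {\rm (II)} or {\rm (III)}.
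\end{itemize}
\end{Theorem}

Our starting point is the classical idea, developed by Harris \cite{Harris}, that the quadrics containing an extremal variety cut out a variety of minimal degree. Yanagawa \cite{Yanagawa} applied Castelnuovo's lemma in a similar way to $h$-vectors of Cohen--Macaulay domains, and the equivalence of (i) and (ii) belongs to that circle of results. The new part is the list (iii).

Neither hypothesis of Theorem \ref{main} can be dropped (Example \ref{ex:sharp}). The two excluded cases contain all polygons with interior lattice points and all reflexive $3$-polytopes, and we do not classify them.

In Section 4 we give two applications. First, for $s\geq3$ and $(s,k)\neq(3,1)$, the polynomial \eqref{eq:form} belongs to a Castelnuovo polytope exactly when $c\leq(s+1)(k+1)$ (Theorem \ref{thm:scott}). This proves Conjecture \ref{conj}. Second, every Castelnuovo polytope of degree other than two has a regular unimodular triangulation (Theorem \ref{thm:rut}). For polytopes with interior lattice points this was shown in \cite[Lemma 3.6]{Tsuchiya} and \cite{SHEH}.

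\section{Polytopes of degree at most one}
In this section we study projections of polytopes of degree at most one. We use freely that the degree does not increase when we pass to a lattice subpolytope \cite{Stanley}. For regular subdivisions we refer to \cite{DRS}.

\begin{Lemma}\label{lem:refine}
Suppose that $\Pc$ has a regular subdivision into lattice polytopes, each of which has degree at most one or is an iterated lattice pyramid over a polygon. Then $\Pc$ has a regular unimodular triangulation.
\end{Lemma}
\begin{proof}
Let $\psi$ be a convex piecewise linear function inducing the subdivision. Lift each lattice point $\yb\in\Pc$ to height $\psi(\yb)+\delta\|\yb\|^2$ with $\delta>0$ small, and perturb generically. This gives a regular triangulation which refines the subdivision and has every lattice point as a vertex. Its simplices therefore have $h_1^*=0$. Such a simplex is unimodular if its degree is at most one. In an iterated lattice pyramid over a polygon, such a simplex of full dimension is an iterated lattice pyramid over an empty triangle, and is again unimodular.
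\end{proof}

In particular, polytopes of degree at most one are IDP. The \textit{exceptional simplex} of dimension $n+1$ is
\[
\Ec=\{(x_1,x_2,x_3;z_1,\ldots,z_{n-1})\in\RR_{\geq0}^{n+2} : x_1+x_2+x_3+2(z_1+\cdots+z_{n-1})=2\}.
\]

\begin{Theorem}[{\cite[Theorem 2.5]{BN}}]\label{thm:BN}
A lattice polytope of dimension $n+1\geq2$ has degree at most one if and only if it is unimodularly equivalent to some $\Lc(\ab)$ or to $\Ec$.
\end{Theorem}

For the rest of this section let $\Qc$ be $\Lc(\ab)$ or $\Ec$. The lattice points of the cone over $\Qc$ are the nonnegative vectors in a lattice $\Lambda$. It consists of the integer vectors with $x_1+x_2=\ab\cdot\zb$ in the first case, and of those with $x_1+x_2+x_3$ even in the second. Each primitive inner facet normal of $\Qc$ is a coordinate function. Conversely, each coordinate defines a facet, with one exception: $z_i$ does not when $\Qc=\Lc(\ab)$ and $\ab$ is a multiple of $\eb_i$.

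We write $v_\xi$ for the $\xi$-coordinate of $\vb$, and $\vb=\vb^+-\vb^-$ for the decomposition into positive and negative parts. If $\Qc=\Lc(\ab)$, let $\vb^\pm=(x_1^\pm,x_2^\pm;\zb^\pm)$, and put $c=\sum_i a_i$ and
\begin{equation}\label{eq:beta}
m=\sum_i z_i^+=\sum_i z_i^-,\qquad
\beta=x_1^++x_2^+-\ab\cdot\zb^+=x_1^-+x_2^--\ab\cdot\zb^-.
\end{equation}

We call $\vb$ \textit{admissible} if for all $r\geq1$ every lattice point of $r(\Qc/\vb)$ is the image of a lattice point of $r\Qc$. A \textit{large pair} is a pair of coordinates $(\xi,\eta)$ with $v_\xi\geq2$ and $v_\eta\leq-2$.

\begin{Lemma}\label{lem:gap}
Let $\vb$ be admissible.
\begin{itemize}
\item[(1)] If $\Qc=\Ec$, there is no large pair.
\item[(2)] If $\Qc=\Lc(\ab)$ and $(\xi,\eta)$ is a large pair, then either $\{\xi,\eta\}=\{x_1,x_2\}$, or $a_i=0$ for all $i$ with $z_i\notin\{\xi,\eta\}$.
\item[(3)] If $\Qc=\Lc(\ab)$, then $\beta\leq1$.
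\end{itemize}
\end{Lemma}
\begin{proof}
Call $\yb\in\Lambda$ a \textit{gap} if both $\yb$ and $\yb+\vb$ have a negative coordinate, while $\yb+\lambda\vb\geq0$ for some $0<\lambda<1$. In that case the line $\yb+\RR\vb$ meets the cone over $\Qc$, but not in a lattice point. So an admissible vector has no gap.

Let $(\xi,\eta)$ be a large pair. Suppose that $\yb\in\Lambda$ has $y_\xi=-1$ and $y_\eta=-v_\eta-1$, and that all its other coordinates are sufficiently large. Then $\yb$ is a gap, with $\lambda=1/2$. For $\Qc=\Ec$ such a $\yb$ exists, since some $x_j\notin\{\xi,\eta\}$ can be used to adjust the parity. For $\Qc=\Lc(\ab)$ it exists if some $x_j$, and some $z_i$ with $a_i>0$, lie outside $\{\xi,\eta\}$: choose $z_i$ much larger than the other coordinates and solve for $x_j$. This proves (1) and (2).

Suppose that $\beta\geq2$. By \eqref{eq:beta}, after exchanging $x_1$ and $x_2$ if necessary, $\vb=(p,-q;\zb^+-\zb^-)$ with $p,q\geq\beta$. The vector $\yb=(-1,q-\beta+1;\zb^-)$ lies in $\Lambda$, and $\yb+\vb=(p-1,1-\beta;\zb^+)$. The first two coordinates of $\yb+\vb/\beta$ are $p/\beta-1$ and $(q-\beta)(1-1/\beta)$. These and the remaining coordinates are nonnegative, so $\yb$ is a gap. This proves (3).
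\end{proof}

\begin{Lemma}\label{lem:h}
Let $\vb$ be admissible and $\Pc=\Qc/\vb$. Then $\Pc$ is Castelnuovo. If $\Qc=\Lc(\ab)$ and $m\geq1$, then $\beta\geq1-c$ and
\[
h^*(\Pc,t)=1+c(t+\cdots+t^{m-1})+(c+\beta-1)t^m.
\]
If $\Qc=\Ec$, then $h^*(\Pc,t)=1+4(t+\cdots+t^{m-1})+kt^m$ for some $m\geq1$ and $k\in\{1,3\}$.
\end{Lemma}
\begin{proof}
The lattice points of $r\Qc$ with a given image form a string $\yb,\yb+\vb,\ldots,\yb+l\vb$. Hence the number of lattice points of $r\Pc$ is the number of lattice points $\yb\in r\Qc$, minus the number of those with $\yb+\vb\geq0$, that is, with $\yb\geq\vb^-$.

Let $\Qc=\Lc(\ab)$, and write $|\zb|=\sum z_i$. These two numbers are
\[
\sum_{|\zb|=r}(\ab\cdot\zb+1)\qquad\text{and}\qquad\sum_{|\zb|=r-m}(\ab\cdot\zb+1-\beta),
\]
where $\zb$ runs over $\ZZ_{\geq0}^{n+1}$. For the second we used $\beta\leq1$. Since
\[
\sum_{\zb}(\ab\cdot\zb+j)\,t^{|\zb|}=\frac{j+(c-j)t}{(1-t)^{n+2}},
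\]
we obtain
\[
(1-t)h^*(\Pc,t)=1+(c-1)t-t^m\bigl(1-\beta+(c+\beta-1)t\bigr).
\]
For $m\geq1$ this is the stated formula, and $h_m^*\geq0$ gives $\beta\geq1-c$. For $m=0$ we have $\vb=\pm(1,-1;\mathbf 0)$, and $\Pc$ is a unimodular simplex.

Let $\Qc=\Ec$. Give weight $1$ to each $x_j$ and weight $2$ to each $z_i$, and let $D\geq1$ be the weight of $\vb^-$. The generating function of nonnegative integer vectors by weight is $(1+\sigma)^3/(1-\sigma^2)^{n+2}$. Therefore $(1-t)h^*(\Pc,t)$ is the even part of $(1-\sigma^D)(1+\sigma)^3$, with $t=\sigma^2$. This gives the formula, with $k=3$ if $D=2m$ and $k=1$ if $D=2m-1$.

Finally, $\Qc$ is IDP and $\vb$ is admissible, so $\Pc$ is IDP and in particular spanning. Thus $\Pc$ is either a unimodular simplex or satisfies the conditions of Theorem \ref{thm:T}.
\end{proof}

\section{Proof of Theorem \ref{main}}
We first show that the polytopes in the list are Castelnuovo.

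\begin{Proposition}\label{prop:suf}
Let $(\Qc,\vb)$ be of type {\rm (I)}, {\rm (II)} or {\rm (III)}. Then $\vb$ is admissible, and $\Pc=\Qc/\vb$ is a Castelnuovo polytope with a regular unimodular triangulation.
\end{Proposition}
\begin{proof}
Call a lattice polytope contained in $\Pc$ \textit{good} if its degree is at most one and each of its lattice points is the image of a lattice point of $\Qc$. It suffices to find a regular subdivision of $\Pc$ into good cells. Indeed, Lemma \ref{lem:refine} then gives a regular unimodular triangulation whose vertices lift to $\Qc$. Hence $\vb$ is admissible, and Lemma \ref{lem:h} applies.

Let $F$ be a facet of $\Qc$ whose primitive normal $\ub$ satisfies $\langle\ub,\vb\rangle=\pm1$. Then $\pi$ maps the lattice of the affine span of $F$ isomorphically onto the quotient lattice. So every lattice polytope contained in $\pi(F)$ is good.

\smallskip
\textit{Type} (I). The images of the facets with $\langle\ub,\vb\rangle>0$ form a regular subdivision of $\Pc$. All these facets have $\langle\ub,\vb\rangle=1$, so the cells are good.

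\smallskip
For the other two types, put $\db=\pi(1,-1;\mathbf 0)$ and $\bb_{i,j}=\pi(j,a_i-j;\eb_i)$ for $0\leq j\leq a_i$. We call $\{\bb_{i,j}\}_j$ the \textit{$i$-th row}. One point from each row, together with the vector $\db$, affinely generates the lattice. We shall assign weights to the labelled points $\bb_{i,j}$ and take the induced regular subdivision. Let $S$ be the set of points whose lifts lie on a given lower facet. We use two facts.
\begin{itemize}
\item[(a)] A sum of points of $S$ cannot equal a sum of equally many points $\bb_{i,j}$ of smaller total weight.
\item[(b)] If $S$ misses the $i$-th row for some $i\in U\cup V$, then $\conv(S)$ is good.
\end{itemize}
Fact (a) holds for every regular subdivision. Fact (b) holds because $\conv(S)$ then lies in the image of the facet $\{z_i=0\}$, and $v_{z_i}=\pm1$.

\smallskip
\textit{Type} (II). As $p-1\leq a_U$, we can choose integers $0\leq l_i\leq a_i$ with $l_i=0$ for $i\notin U$ and $\sum l_i=p-1$. Put $\gb_i=\bb_{i,l_i}$ and $\gb_U=\sum_{i\in U}\gb_i$, and define $\gb_V$ likewise. From $\pi(\vb)=\mathbf 0$ we get
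\[
\db=\gb_V-\gb_U.
\]
Hence $\gb_0,\ldots,\gb_n$ are the vertices of a unimodular simplex, which is good. The $i$-th row consists of the points $\gb_i+j\db$ with $-l_i\leq j\leq a_i-l_i$. We give $\gb_i+j\db$ the weight $|j|$.

The set $S$ cannot contain $\gb_i+j\db$ and $\gb_{i'}+j'\db$ with $j>0>j'$, since replacing $(j,j')$ by $(j-1,j'+1)$ contradicts (a). By (b), it remains to rule out that $S$ meets all rows indexed by $U\cup V$ and contains a point $\gb_h+j\db$ with $j\neq0$.

If $j<0$, then $\gb_i\in S$ for all $i\in V$, because $l_i=0$ for these $i$. The relation
\[
\gb_V+(\gb_h+j\db)=\gb_U+(\gb_h+(j+1)\db)
\]
contradicts (a). If $j>0$, choose $\gb_i+j_i\db\in S$ for each $i\in U$. Then $j_i\geq0$. Put $J=\sum_{i\in U}j_i$. For $J=0$ the relation
\[
\gb_U+(\gb_h+j\db)=\gb_V+(\gb_h+(j-1)\db)
\]
contradicts (a). For $J>0$ we have
\[
\sum_{i\in U}(\gb_i+j_i\db)=\gb_V+(J-1)\db,\qquad 0\leq J-1\leq a_U-p=a_V-q.
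\]
The right-hand side of this relation is thus a sum of one point from each row indexed by $V$, of total weight $J-1$. This again contradicts (a).

\smallskip
\textit{Type} (III). Put $\fb_{2j}=\bb_{0,j}$ and $\fb_{2j+1}=\bb_{1,j}$, and put $\gb_i=\bb_{i,0}$ for $i\geq2$. Since $a_0-a_1\in\{0,1\}$, the first two rows consist of $\fb_0,\ldots,\fb_{c+1}$. We have $\fb_{i+2}-\fb_i=\db$, and $\pi(\vb)=\mathbf 0$ gives
\begin{equation}\label{eq:zigzag}
\db=2(\fb_{i+1}-\fb_i)+(-1)^i(\gb_V-\gb_U)\qquad(0\leq i\leq c).
\end{equation}
Hence $\fb_i,\fb_{i+1},\gb_2,\ldots,\gb_n$ are the vertices of a unimodular simplex, which is good. Give $\fb_i$ the weight $i^2$ and $\gb_i$ the weight $0$.

For $j\geq i+3$ the relation $\fb_i+\fb_j=\fb_{i+2}+\fb_{j-2}$ lowers the weight, so $S$ does not contain both $\fb_i$ and $\fb_j$. By \eqref{eq:zigzag},
\[
\fb_i+\fb_{i+2}+\gb_U=2\fb_{i+1}+\gb_V\quad(i\text{ even}),\qquad
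\fb_i+\fb_{i+2}+\gb_V=2\fb_{i+1}+\gb_U\quad(i\text{ odd}),
\]
and these relations also lower the weight. So if $S$ contains both $\fb_i$ and $\fb_{i+2}$, then it misses some $\gb_h$ with $h\in U\cup V$, and (b) applies. Otherwise $S$ lies in one of the unimodular simplices above.
\end{proof}

For the converse we have to construct $\Qc$ from $\Pc$. We recall two classical results; see \cite[Chapter III]{ACGH}. A general linear section of complementary dimension of a nondegenerate irreducible complex projective variety consists of points in linearly general position. \textit{Castelnuovo's lemma} states that if at least $2c+3$ points in linearly general position in $\PP^c$ impose at most $2c+1$ conditions on quadrics, then they lie on a rational normal curve. The next proof is a toric version of the argument in \cite{Harris}.

\begin{Lemma}\label{lem:lift}
Let $\Pc\subset\RR^n$ be a full-dimensional spanning lattice polytope with $h_1^*=h_2^*=c$ and $\Vol(\Pc)\geq2c+3$. Then $\Pc$ is unimodularly equivalent to some $\Qc/\vb$ with $\deg(\Qc)\leq1$, in such a way that the lattice points of $\Qc$ map bijectively onto those of $\Pc$.
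\end{Lemma}
\begin{proof}
Let $A=\Pc\cap\ZZ^n$, so that $|A|=n+c+1$. A spanning polytope with $c=0$ has volume $1$, so $c\geq1$. If $c=1$, take for $\Qc$ a unimodular $(n+1)$-simplex and map its vertices onto $A$. Assume from now on that $c\geq2$.

Let $X\subset\PP^{n+c}$ be the projective toric variety parametrized by the monomials with exponents in $A$. It is nondegenerate of dimension $n$. Its degree is $\Vol(\Pc)$, because $\Pc$ is spanning. The space $I_2$ of quadrics vanishing on $X$ is spanned by the binomials of the relations $\yb_1+\yb_2=\yb_3+\yb_4$ in $A$. Since $|2\Pc\cap\ZZ^n|=\binom{n+2}{2}+(n+1)h_1^*+h_2^*$, we have
\[
\dim I_2\geq\binom{n+c+2}{2}-|2\Pc\cap\ZZ^n|=\binom{c}{2}.
\]

Let $M\cong\PP^c$ be a general linear subspace and $\Gamma=X\cap M$. A nonzero quadric containing a nondegenerate irreducible variety contains no hyperplane. Cutting by general hyperplanes one at a time, we see that restriction to $M$ is injective on $I_2$. Thus $\Gamma$ imposes at most $\binom{c+2}{2}-\binom c2=2c+1$ conditions on quadrics, and so $\Gamma$ lies on a rational normal curve $C\subset M$. Every quadric through $\Gamma$ contains $C$, as $|\Gamma|>2c$. The quadrics containing $C$ form a space of dimension $\binom c2$ and cut out $C$. Therefore the zero set $Z$ of $I_2$ satisfies $Z\cap M=C$.

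It follows that $Z$ has exactly one irreducible component $Y$ of dimension greater than $n$, and that $\dim Y=n+1$ and $\deg Y=c$. Moreover $X\subset Y$, since $X\cap M\subset Y$ for general $M$.

Let $N\subset\ZZ^A$ be the saturation of the subgroup generated by the relations $\yb_1+\yb_2=\yb_3+\yb_4$. The intersection of $Z$ with the torus of $\PP^{n+c}$ is a subgroup, whose identity component is the subtorus defined by $N$. Since $Y$ contains the identity element $(1:\cdots:1)\in X$, it is the closure of this subtorus. In other words, $\ZZ^A/N\cong\ZZ^{n+2}$, and $Y$ is the toric variety of the image $B\subset\ZZ^A/N$ of the standard basis. The set $B$ affinely generates the lattice of an affine hyperplane. So $\Qc=\conv(B)$ has dimension $n+1$, and $\Vol(\Qc)=\deg Y=c$.

The map $\ZZ^A\to\ZZ^{n+1}$ sending the basis vector of $\yb$ to $(\yb,1)$ is surjective and vanishes on $N$. The induced map $\ZZ^A/N\to\ZZ^{n+1}$ is the projection along a primitive vector $\vb$ parallel to $\Qc$, and it maps $B$ bijectively onto $A\times\{1\}$. Finally,
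\[
h_1^*(\Qc)\geq|B|-(n+2)=c-1=\Vol(\Qc)-1.
\]
Hence $h^*(\Qc,t)=1+(c-1)t$, and $B$ is the set of all lattice points of $\Qc$.
\end{proof}

Next we determine the admissible directions.

\begin{Proposition}\label{prop:nec}
Let $\Qc$ be $\Lc(\ab)$ or $\Ec$, and let $\vb$ be admissible. Then, up to the sign of $\vb$ and permutations of the $x_j$ and of the $z_i$, the pair $(\Qc,\vb)$ is of type {\rm (I)}, {\rm (II)} or {\rm (III)}.
\end{Proposition}
\begin{proof}
Assume that neither $(\Qc,\vb)$ nor $(\Qc,-\vb)$ is of type (I). Then there is a large pair, so $\Qc=\Lc(\ab)$ by Lemma \ref{lem:gap} (1).

No large pair consists of one $x_j$ and one $z_i$. Otherwise, changing the sign of $\vb$ if necessary, we have $v_{x_j}\geq2$ and $v_{z_i}\leq-2$. By Lemma \ref{lem:gap} (2), $\ab$ is a multiple of $\eb_i$. Hence $\ab\cdot\zb^+=0$ and $\beta\geq2$, contrary to Lemma \ref{lem:gap} (3).

First suppose that $x_1$ and $x_2$ form a large pair. By the previous paragraph $|v_{z_i}|\leq1$ for all $i$. So, up to sign, $\vb=(p,-q;\eb_U-\eb_V)$ with $p,q\geq2$. Since $p-a_U=q-a_V=\beta\leq1$, the pair is of type (II).

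Now suppose that all large pairs consist of $z$-coordinates. Then $|v_{x_1}|,|v_{x_2}|\leq1$. We may assume that $v_{z_0}=\mu\geq2$ and $v_{z_1}=-\nu\leq-2$. By Lemma \ref{lem:gap} (2), $a_i=0$ for $i\geq2$. Exchanging $z_0$ with $z_1$ and changing the sign of $\vb$ if necessary, we may also assume $a_0\geq a_1$, so that $a_0\geq1$. Adding the two expressions for $\beta$ in \eqref{eq:beta} gives
\[
2\beta=|v_{x_1}|+|v_{x_2}|-\mu a_0-\nu a_1\leq2-2c.
\]
Since $\beta\geq1-c$ by Lemma \ref{lem:h}, equality holds. Thus $|v_{x_1}|=|v_{x_2}|=1$, $\mu=2$ and $\nu a_1=2a_1$. As $v_{x_1}+v_{x_2}=2(a_0-a_1)\geq0$, we may assume that $v_{x_1}=1$. Then $v_{x_2}=\varepsilon=\pm1$ and $a_0=a_1+(1+\varepsilon)/2$.

If $v_{z_i}\geq2$ for some $i\geq2$, then $(z_i,z_1)$ is a large pair, which contradicts Lemma \ref{lem:gap} (2) because $a_0>0$. So $z_0$ is the only coordinate of $\vb$ exceeding $1$. If $a_1=0$, then $z_0$ does not define a facet and $(\Qc,\vb)$ is of type (I), contrary to our assumption. Hence $a_1\geq1$ and $\nu=2$. Applying Lemma \ref{lem:gap} (2) to $(z_0,z_i)$ now shows that $v_{z_i}\geq-1$ for $i\geq2$. The pair is therefore of type (III).
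\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i) $\Rightarrow$ (ii) is contained in Theorem \ref{thm:T}, and (iii) $\Rightarrow$ (i) in Proposition \ref{prop:suf}. Assume (ii), and put $c=h_1^*$ and $s=\deg(\Pc)$. Since $\Pc$ is spanning and $s>0$, we have $c\geq1$. If $s=3$, then $h_3^*\geq2$ by hypothesis. If $s\geq4$, then $h_3^*\geq c\geq 1$ by \eqref{eq:lbt}, and $h_s^*\geq1$. In both cases $\Vol(\Pc)\geq2c+3$.

By Lemma \ref{lem:lift} and Theorem \ref{thm:BN}, we may write $\Pc=\Qc/\vb$, where $\Qc$ is $\Lc(\ab)$ or $\Ec$ and every lattice point of $\Pc$ lifts to a lattice point of $\Qc$. As $\Pc$ is IDP, $\vb$ is admissible. Proposition \ref{prop:nec} now gives (iii).
\end{proof}

We close this section by showing that the hypotheses of Theorem \ref{main} are needed.

\begin{Example}\label{ex:sharp}
If $(\Qc,\vb)$ is of one of the three types, then $\Qc/\vb$ has $h_1^*\leq4$ or its lattice points are covered by $n+1$ parallel lines. The triangle $\conv\{(0,0),(4,0),(0,4)\}$ and the cube $[-1,1]^3$ have $h^*$-polynomials $1+12t+3t^2$ and $1+23t+23t^2+t^3$. Both are Castelnuovo. Covering their lattice points takes at least five and nine parallel lines, respectively. So neither satisfies (iii).
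\end{Example}

\section{Applications of the main theorem}
Our first application decides which of the polynomials in Theorem \ref{thm:T} occur.

\begin{Theorem}\label{thm:scott}
Let $n\geq s\geq3$ and $c,k\geq1$ be integers with $(s,k)\neq(3,1)$. There is an $n$-dimensional Castelnuovo polytope with $h^*$-polynomial $1+c(t+\cdots+t^{s-1})+kt^s$ if and only if
\[
k\leq c\leq(s+1)(k+1).
\]
\end{Theorem}
\begin{proof}
Let $\Pc$ be such a polytope. Then $k\leq c$ by Theorem \ref{thm:T}. For the upper bound we may assume that $c>4$ and $c>k$. Write $\Pc=\Qc/\vb$ as in Theorem \ref{main}. By Lemma \ref{lem:h} we have $\Qc=\Lc(\ab)$ with $\sum a_i=c$, and
\[
s=m,\qquad k=c+\beta-1.
\]
Type (III) has $\beta=1-c$, so it does not occur here. In type (II) we have $k>c-a_U$ and $k>c-a_V$. Since $a_U+a_V\leq c$, this gives $c<2k$.

In type (I) all coordinates of $\vb$ are at most $1$. Indeed, if $z_i$ does not define a facet, then $v_{z_i}=(v_{x_1}+v_{x_2})/c\leq1$. So $\zb^+=\eb_U$ for some $U$. Put $a'=c-a_U$ and $e=x_1^++x_2^+$. Then $\beta=e-a_U$, whence $k+1=a'+e$. The vector $\zb^-$ is supported outside $U$ and has coordinate sum $s$. Hence \eqref{eq:beta} gives $a_U-e=-\beta\leq\ab\cdot\zb^-\leq sa'$, and
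\[
c=a_U+a'\leq e+(s+1)a'\leq(s+1)(k+1).
\]

Conversely, let $U=\{1,\ldots,s\}$. For $k<c\leq(s+1)(k+1)$ take
\[
\ab=(k+1,c-k-1,0,\ldots,0),\qquad\vb=(0,\,c-(s+1)(k+1);\,\eb_U-s\eb_0).
\]
For $c=k$ take $\ab=(k,0,\ldots,0)$ and $\vb=(1,-sk-1;\eb_U-s\eb_0)$. In both cases $(\Lc(\ab),\vb)$ is of type (I), with $m=s$ and $c+\beta-1=k$. Proposition \ref{prop:suf} and Lemma \ref{lem:h} complete the proof.
\end{proof}

\begin{Corollary}\label{cor:conj}
Let $n\geq3$ and $k\geq1$ with $(n,k)\neq(3,1)$. There is an $n$-dimensional Castelnuovo polytope with $k$ interior and $b$ boundary lattice points if and only if $n+1\leq b\leq nk+2n+2$. In particular, Conjecture \ref{conj} is true.
\end{Corollary}
\begin{proof}
Such a polytope has degree $n$, with $h_n^*=k$ and $h_1^*=b+k-n-1$. Apply Theorem \ref{thm:scott} with $s=n$.
\end{proof}

\begin{Remark}
The cases not covered by Theorem \ref{thm:scott} follow from earlier work. Every polynomial $1+kt$ comes from a segment. For $s=2$, the theorems of Scott \cite{Scott} and Treutlein \cite{Treutlein} show that the pairs which occur are those with $k\leq c\leq3k+3$ and $(c,k)=(7,1)$. For $(s,k)=(3,1)$ the polytope is Gorenstein and IDP, so by \cite{BR} it has the $h^*$-polynomial of a reflexive $3$-polytope. Conversely, all reflexive $3$-polytopes are Castelnuovo by \cite{Kawaguchi}, and they are listed in \cite{KS}. Thus the $h^*$-polynomials of Castelnuovo polytopes are now determined in every degree.
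\end{Remark}

Our second application strengthens the IDP statement of Theorem \ref{thm:T}. In the Gorenstein case we use the method of special simplices, due to Athanasiadis \cite{Ath} and Bruns and R\"omer \cite{BR}.

\begin{Theorem}\label{thm:rut}
Every Castelnuovo polytope $\Pc\subset\RR^n$ with $\deg(\Pc)\neq2$ has a regular unimodular triangulation.
\end{Theorem}
\begin{proof}
For $\deg(\Pc)\leq1$ use Lemma \ref{lem:refine}. By Theorem \ref{main} and Proposition \ref{prop:suf}, only the case $h^*(\Pc,t)=1+ct+ct^2+t^3$ remains.

For a facet $F$ of $\Pc$, let $\ell_F$ be the corresponding primitive linear form on the cone over $\Pc\times\{1\}$. Since $h^*(\Pc,t)$ is palindromic of degree three, $\Pc$ is Gorenstein of index $r=n-2$. This means that the cone has a lattice point $\wb$ at height $r$ with $\ell_F(\wb)=1$ for all $F$; see \cite[Chapter 6]{BG}. As $\Pc$ is IDP, we can write $\wb=\yb_1+\cdots+\yb_r$ with lattice points $\yb_i\in\Pc\times\{1\}$. The sets $\Fc_i=\{F:\ell_F(\yb_i)=1\}$ are nonempty and partition the facets, and $\ell_F(\yb_j)=0$ whenever $F\notin\Fc_j$.

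The convex function $-\sum_i\min_{F\in\Fc_i}\ell_F$ induces a regular subdivision of $\Pc$. A maximal cell is given by facets $F_i\in\Fc_i$ attaining the minima. Put $G=F_1\cap\cdots\cap F_r$. A point $\yb$ lies in the cone over this cell if and only if all $\ell_{F_i}(\yb)\geq0$ and $\yb-\sum_i\ell_{F_i}(\yb)\yb_i$ lies in the cone over $G$. Since $\ell_{F_i}(\yb_j)=\delta_{ij}$, the cell is the iterated lattice pyramid over $G$ with apexes $\yb_1,\ldots,\yb_r$. In particular $\dim G=n-r=2$, and Lemma \ref{lem:refine} applies.
\end{proof}

In degree two Lemma \ref{lem:lift} is not available, and we have not been able to settle the following.

\begin{Question}
Does every lattice polytope of degree two with $h_2^*\leq h_1^*$ have a regular unimodular triangulation?
\end{Question}

\end{document}
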